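\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmqend}{\hfill{\small$\blacktriangleleft$}}

\title{A short proof of the growth-scale criterion for branching processes in varying environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer recently characterised the growth scales of a possibly defective branching process in varying environments, and gave a Kesten--Stigum type criterion for such processes. We give short, elementary proofs of both theorems. We mark the individuals of one generation independently and compute the probability that exactly one is marked. No spine construction, Heyde martingale or compactness argument is needed.
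\end{abstract}

\section{Introduction}

In a branching process in varying environments (BPVE), individuals reproduce independently according to a law that depends on their generation. The mean of such a process need not describe its size: it may be infinite, or be carried by families too rare ever to be seen. One therefore asks which deterministic sequences $(C_n)$ give the order of magnitude of the population with positive probability. Iyer~\cite{iyer} calls these sequences \emph{growth scales}, and characterises them by three conditions on the offspring laws truncated at a multiple of $C_{n+1}$.

The difficult part of this result is the necessity of the conditions. In~\cite{iyer}, one condition is obtained from two Heyde martingales, built along a diagonal subsequence. Another comes from the converse half of a Kesten--Stigum type theorem, which in turn needs a spine decomposition, a truncation, and variance estimates over carefully chosen blocks of generations.

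In this article we obtain both conditions from one computation over finitely many generations. Mark each individual of generation $N$ with probability of order $1/C_N$. If $(C_n)$ is a growth scale, the probability of seeing exactly one mark is bounded below, uniformly in $N$. But there is exactly one mark precisely when the ancestral tree of the marks is non-empty and never splits. So the splitting probabilities have a bounded sum. This sum controls both the truncated second moments and the discrepancy between $C_N$ and the truncated mean. Combined with Jensen's inequality, the same computation proves the Kesten--Stigum type theorem in both directions.

\subsection{Model and background}

Let $(X_n)_{n\in\mathbb N_0}$ be random variables with values in $\mathbb N_0\cup\{\infty\}$, and let $(X_{n,j})_{n\in\mathbb N_0,\,j\in\mathbb N}$ be independent, with $X_{n,j}$ distributed as $X_n$. The associated BPVE is given by
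\[
Z_0=1,\qquad Z_{n+1}=\sum_{j=1}^{Z_n}X_{n,j},
\]
where $\infty$, like $0$, is absorbing. We regard $X_{n,j}$ as the number of children of the $j$th individual of generation $n$. A sequence $(C_n)_{n\in\mathbb N_0}$ in $[1,\infty)$ is a \emph{growth scale} if
\begin{equation}\label{eq:scale}
\Prob{0<\liminf_{n\to\infty}\frac{Z_n}{C_n}\le\limsup_{n\to\infty}\frac{Z_n}{C_n}<\infty}>0.
\end{equation}
It is a \emph{rate of growth} if, with positive probability, $Z_n/C_n$ converges to a limit in $(0,\infty)$.

When $0<m_n:=\E{X_n}<\infty$ for all $n$, we set $M_n:=\prod_{j<n}m_j$ and $W_n:=Z_n/M_n$. This non-negative martingale has an almost sure limit $W<\infty$. For a constant supercritical environment, Kesten and Stigum~\cite{ks} determined when $W$ is non-degenerate. Analytic proofs of their criterion can be found in~\cite[Chapter~I]{an}, and the spine proof in~\cite{lpp}. For BPVEs, the $L^2$ theory goes back to Fearn~\cite{fearn}. Sufficient conditions for $L^1$ convergence were given by Goettge~\cite{goettge} and by Biggins and Kyprianou~\cite{bk}, and the converse by Iyer~\cite{iyer}.

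Normalisations other than the mean have been studied through Heyde's martingale~\cite{heyde}: see Schuh and Barbour~\cite{sb} for infinite means, and MacPhee and Schuh~\cite{ms} and D'Souza~\cite{dsouza} for varying environments. The ancestral tree of a set of individuals is a \emph{reduced tree}, a standard object since~\cite{fs}; see~\cite{kersting} for the genealogy of BPVEs.

\subsection{Main results}

The two theorems below are Theorems~1.2 and~1.6 of~\cite{iyer}; our contribution is their proofs. If $X$ takes values in $\mathbb N_0$ and $0<\E X<\infty$, we write $\widehat X$ for its size-biased version, so that $\mathbb P(\widehat X=k)=k\,\Prob{X=k}/\E X$. The variables $\widehat X_n$ are taken to be independent.

\begin{thm}\label{thm:ks}
Suppose that $0<\E{X_n}<\infty$ for all $n$, and fix $K\in(0,\infty)$. Put
\[
M^*:=\limsup_{n\to\infty}\frac1{M_n},\qquad
\xi_n:=\frac{\widehat X_n-1}{M_{n+1}},\qquad S:=\sum_{n=0}^\infty\xi_n .
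\]
\begin{enumerate}
\item\label{item:nondeg} The martingale $(W_n)$ converges in $L^1$ if and only if $M^*<\infty$ and
\begin{equation}\label{eq:series}
\sum_{n=0}^\infty\Big(\Prob{\xi_n\ge K}+\E{\xi_n\mathbf 1_{\xi_n\le K}}\Big)<\infty .
\end{equation}
In this case,
\begin{equation}\label{eq:lower}
\Prob{W>0}\ge\E{\frac1{M^*+S}}>0.
\end{equation}
\item\label{item:deg} If~\eqref{eq:series} fails, then $W=0$ almost surely. If $M^*=\infty$, then $Z_n\to0$ almost surely.
\end{enumerate}
\end{thm}

\begin{rmq}\label{rmq:series}
Since the $\xi_n$ are independent and non-negative, Kolmogorov's three-series theorem shows that~\eqref{eq:series} holds if and only if $S<\infty$ almost surely. (Writing $\ge K$ in place of $>K$ is harmless, as $K\,\Prob{\xi_n=K}\le\E{\xi_n\mathbf 1_{\xi_n\le K}}$.) By the zero--one law, $S=\infty$ almost surely when~\eqref{eq:series} fails.\rmqend
\end{rmq}

Given $(C_n)$ and $\gamma>0$, and suppressing the dependence on $\gamma$, write
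\[
q_n:=\Prob{X_n>\gamma C_{n+1}},\qquad
Y_n:=X_n\mathbf 1_{X_n\le\gamma C_{n+1}},\qquad
\tilde M_n:=\prod_{j<n}\E{Y_j},
\]
with the convention $\infty\cdot0=0$.

\begin{thm}\label{thm:scale}
Let $(Z_n)$ be any BPVE. A sequence $(C_n)_{n\in\mathbb N_0}$ in $[1,\infty)$ is a growth scale if and only if, for some $\gamma\in(0,\infty)$,
\begin{gather}
\sum_{n=0}^\infty C_nq_n<\infty,\label{eq:a}\\
0<\liminf_{n\to\infty}\frac{C_n}{\tilde M_n}\le\limsup_{n\to\infty}\frac{C_n}{\tilde M_n}<\infty,\label{eq:b}\\
\sum_{n=0}^\infty\frac{\mathbb E[\widehat Y_n-1]}{\tilde M_{n+1}}<\infty.\label{eq:c}
\end{gather}
It is a rate of growth if and only if, for some $\gamma\in(0,\infty)$, conditions~\eqref{eq:a} and~\eqref{eq:c} hold and $C_n/\tilde M_n$ converges to a limit in $(0,\infty)$.
\end{thm}

Note that~\eqref{eq:b} forces $\E{Y_n}>0$ for every $n$, so that $\widehat Y_n$ is defined.

\begin{rmq}
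The criterion for rates of growth is attributed in~\cite{iyer} to~\cite[Lemma~1]{dsouza}. The argument closest to ours is that of~\cite[Proposition~3.1]{iyer}, which bounds a telescoping product of ratios of chord slopes of generating functions, evaluated along two limiting sequences. The second product in Lemma~\ref{lem:one} below is its analogue with a tangent in place of one chord, and with a finite horizon. This form needs no limiting sequences, and it yields~\eqref{eq:c} together with~\eqref{eq:b}. The reduction to a truncated process follows~\cite{iyer}.\rmqend
\end{rmq}

\begin{rmq}
Iyer~\cite[Remark~1.7]{iyer} asks for a proof of the necessity of~\eqref{eq:b} that avoids generating functions. Ours is phrased entirely in terms of binomial probabilities. However, Lemma~\ref{lem:one} is a probabilistic reading of the chain rule for composed generating functions, so we claim an answer only in this limited sense.\rmqend
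\end{rmq}

\subsection{Organisation of the paper}

Section~\ref{sec:ks} introduces the marking and proves Theorem~\ref{thm:ks}. Section~\ref{sec:scale} proves Theorem~\ref{thm:scale}. It uses only Section~\ref{sec:marking}, and does not depend on Theorem~\ref{thm:ks}.

\section{Proof of Theorem~\ref{thm:ks}}\label{sec:ks}

\subsection{Marking construction}\label{sec:marking}

Assume that $0<\E{X_n}<\infty$ for all $n$, and fix $N\in\mathbb N$ and $s\in(0,1)$. Given the whole process, mark the individuals of generation $N$ independently, each with probability $s$. Let $R$ be the number of marks. Call an individual \emph{good} if it is marked or has a marked descendant.

For $n\le N$, let $u_n$ be the probability that an individual of generation $n$ is good. For $n<N$, let $B_n$ be the number of good children of such an individual. By the branching property, $B_n$ is binomial with parameters $X_n$ and $u_{n+1}$, given the number $X_n$ of children. Thus
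\begin{equation}\label{eq:u}
u_N=s,\qquad u_n=\Prob{B_n\ge1}=1-\E{(1-u_{n+1})^{X_n}},
\end{equation}
and by backward induction every $u_n$ lies in $(0,1)$.

\begin{lem}\label{lem:one}
We have
\begin{equation}\label{eq:one}
\Prob{R=1}=s\prod_{n<N}\E{X_n(1-u_{n+1})^{X_n-1}}=u_0\prod_{n<N}\frac{\Prob{B_n=1}}{u_n}.
\end{equation}
\end{lem}

\begin{proof}
Let $v_n$ be the probability that the subtree of an individual of generation $n$ carries exactly one mark, so that $v_N=s$ and $v_0=\Prob{R=1}$. For $n<N$, this happens when the subtree of one child carries exactly one mark and the other children are not good. Hence $v_n=v_{n+1}\E{X_n(1-u_{n+1})^{X_n-1}}$, which gives the first equality. The $n$th factor equals $\Prob{B_n=1}/u_{n+1}$, and $s=u_N$, which gives the second.
\end{proof}

\subsection{Proof of Items~\ref{item:nondeg} and~\ref{item:deg} of Theorem~\ref{thm:ks}}

Both items follow from the next lemma. The identity~\eqref{eq:laplace} in its proof can be viewed as the Laplace transform of the spine decomposition of~\cite{lpp}.

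\begin{lem}\label{lem:sandwich}
Let $\lambda>0$ and $N\in\mathbb N$. With $S_N:=\sum_{n<N}\xi_n$ and $\psi_N(\lambda):=-\log\E{e^{-\lambda W_N}}$,
\begin{equation}\label{eq:sandwich}
e^{-\lambda/M_N}\,\E{e^{-\lambda S_N}}\le\E{W_Ne^{-\lambda W_N}}\le\E{e^{-\psi_N(\lambda)S_N}}.
\end{equation}
\end{lem}

\begin{proof}
Take $s=1-e^{-\lambda/M_N}$, and define $\lambda_n>0$ by $1-u_n=e^{-\lambda_n/M_n}$. Then $\lambda_N=\lambda$. Also $\lambda_0=\psi_N(\lambda)$, because $1-u_0=\E{(1-s)^{Z_N}}$. Jensen's inequality in~\eqref{eq:u} gives $1-u_n\ge(1-u_{n+1})^{m_n}$, that is, $\lambda_n\le\lambda_{n+1}$. Therefore
\begin{equation}\label{eq:monotone}
\psi_N(\lambda)\le\lambda_n\le\lambda\qquad(0\le n\le N).
\end{equation}
Conditioning on $Z_N$, we find
\[
\Prob{R=1}=\E{Z_Ns(1-s)^{Z_N-1}}=sM_Ne^{\lambda/M_N}\,\E{W_Ne^{-\lambda W_N}}.
\]
On the other hand, the $n$th factor of the first product in~\eqref{eq:one} is $m_n\E{e^{-\lambda_{n+1}\xi_n}}$. Comparing the two expressions,
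\begin{equation}\label{eq:laplace}
\E{W_Ne^{-\lambda W_N}}=e^{-\lambda/M_N}\,\E{e^{-\sum_{n<N}\lambda_{n+1}\xi_n}}.
\end{equation}
Now apply~\eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ks}]
By bounded convergence, the middle term of~\eqref{eq:sandwich} tends to $\E{We^{-\lambda W}}$ as $N\to\infty$.

Suppose first that $M^*<\infty$ and that~\eqref{eq:series} holds, so that $S<\infty$ almost surely. The lower bound in~\eqref{eq:sandwich} gives
\[
\E{We^{-\lambda W}}\ge\E{e^{-\lambda(M^*+S)}}\qquad(\lambda>0).
\]
Letting $\lambda\downarrow0$ yields $\E W\ge1$. So $\E W=1$ by Fatou's lemma, and $W_n\to W$ in $L^1$ by Scheff\'e's lemma. Integrating the same inequality over $\lambda\in(0,\infty)$ yields~\eqref{eq:lower}.

Suppose next that~\eqref{eq:series} fails, so that $S_N\to\infty$ almost surely. If $\Prob{W>0}>0$, then $\psi_N(1)\to-\log\E{e^{-W}}>0$. The upper bound in~\eqref{eq:sandwich} then gives $\E{We^{-W}}=0$, a contradiction. Hence $W=0$ almost surely.

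Finally, if $M^*=\infty$, then $\Prob{Z_n\ge1\text{ for all }n}\le\inf_nM_n=0$, so the process dies out almost surely. In the last two cases $\E W=0$ while $\E{W_n}=1$, which rules out $L^1$ convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:scale}}\label{sec:scale}

\subsection{Sufficiency of the conditions}

We use the fact that $\prod_i(1-a_i)>0$ whenever $a_i\in[0,1)$ and $\sum_ia_i<\infty$.

\begin{proof}[Proof of sufficiency]
Assume~\eqref{eq:a}--\eqref{eq:c}. Each $q_n$ is less than $1$ because $\E{Y_n}>0$, and $\sum_nq_n<\infty$ because $C_n\ge1$. Let $X_n'$ have the law of $X_n$ conditioned on $X_n\le\gamma C_{n+1}$. Let $(Z_n')$ be the corresponding BPVE, built from an array $(X'_{n,j})$, with means $M_n'$. Since $\Prob{X_n'=k}=\Prob{Y_n=k}/(1-q_n)$ for $k\ge1$, the variables $X_n'$ and $Y_n$ have the same size-biased law, and
\begin{equation}\label{eq:means}
\frac{M_n'}{\tilde M_n}=\prod_{j<n}\frac1{1-q_j}\quad\text{increases to a finite limit.}
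\end{equation}

We first apply the usual second moment computation (cf.~\cite{fearn}). Counting ordered pairs of distinct individuals according to whether they are siblings,
\[
\E{Z'_{n+1}(Z'_{n+1}-1)}=\E{X_n'}^2\,\E{Z_n'(Z_n'-1)}+M'_{n+1}\,\mathbb E[\widehat Y_n-1].
\]
Dividing by $(M'_{n+1})^2$ and summing over $n<N$, we obtain
\[
\E{\Big(\frac{Z_N'}{M_N'}\Big)^2}=\frac1{M_N'}+\sum_{n<N}\frac{\mathbb E[\widehat Y_n-1]}{M'_{n+1}}.
\]
This is bounded in $N$ by~\eqref{eq:b}, \eqref{eq:c} and~\eqref{eq:means}. So the martingale $Z_n'/M_n'$ converges almost surely to a finite limit of mean one.

Now construct $(X_{n,j})$ from $(X'_{n,j})$ as follows. Independently of everything else, with probability $q_n$, replace $X'_{n,j}$ by a sample of $X_n$ conditioned on $X_n>\gamma C_{n+1}$. The processes $(Z_n)$ and $(Z_n')$ coincide if no $X'_{n,j}$ with $j\le Z_n'$ is replaced. Given $(Z_n')$, this has probability $\prod_n(1-q_n)^{Z_n'}$. The product is almost surely positive, since
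\[
\mathbb E\Big[\sum_nq_nZ_n'\Big]=\sum_nq_nM_n'<\infty
\]
by~\eqref{eq:a}, \eqref{eq:b} and~\eqref{eq:means}. Consequently, with positive probability, $Z_n/\tilde M_n$ converges to a limit in $(0,\infty)$. By~\eqref{eq:b}, $(C_n)$ is a growth scale, and it is a rate of growth if $C_n/\tilde M_n$ converges.
\end{proof}

\subsection{Necessity of the conditions}

The main step is the following proposition, which is proved in Section~\ref{sec:prop}.

\begin{prop}\label{prop:main}
Let $\gamma\ge1$, and let $(\tilde Z_n)$ be a BPVE with offspring variables $Y_n\le\gamma C_{n+1}$ and means $\tilde M_n$. If the event
\[
\tilde A:=\{C_n/\gamma\le\tilde Z_n\le\gamma C_n\text{ for all }n\in\mathbb N_0\}
\]
has positive probability, then~\eqref{eq:b} and~\eqref{eq:c} hold.
\end{prop}

\begin{proof}[Proof of necessity]
Let $(C_n)$ be a growth scale. Since $0$ and $\infty$ are absorbing, the events
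\[
A_\gamma:=\{C_n/\gamma\le Z_n\le\gamma C_n\text{ for all }n\in\mathbb N_0\}
\]
increase, as $\gamma\to\infty$, to the event in~\eqref{eq:scale}. Fix any $\gamma\ge1$ with $\Prob{A_\gamma}>0$. On $A_\gamma$ we have
\begin{equation}\label{eq:small}
X_{n,j}\le Z_{n+1}\le\gamma C_{n+1}\qquad\text{for all $n$ and all $j\le Z_n$.}
\end{equation}
In particular, this holds for all $j\le\lceil C_n/\gamma\rceil$. By independence,
\[
0<\Prob{A_\gamma}\le\prod_n(1-q_n)^{\lceil C_n/\gamma\rceil}\le\exp\Big(-\frac1\gamma\sum_nC_nq_n\Big),
\]
which proves~\eqref{eq:a}. Let $(\tilde Z_n)$ be the BPVE built from the array $(X_{n,j}\mathbf 1_{X_{n,j}\le\gamma C_{n+1}})$. By~\eqref{eq:small}, it coincides with $(Z_n)$ on $A_\gamma$. So Proposition~\ref{prop:main} gives~\eqref{eq:b} and~\eqref{eq:c}.

If $(C_n)$ is a rate of growth, choose $\gamma$ so large that, with positive probability, $A_\gamma$ occurs and $Z_n/C_n$ converges in $(0,\infty)$. On this event,
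\[
\frac{C_n}{\tilde M_n}=\frac{\tilde Z_n/\tilde M_n}{Z_n/C_n},
\]
and the numerator, a non-negative martingale, converges almost surely. Hence the deterministic sequence $C_n/\tilde M_n$ converges. Its limit lies in $(0,\infty)$ by~\eqref{eq:b}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

\begin{proof}
Since $(\tilde Z_n)$ survives on $\tilde A$, we have $0<\E{Y_n}<\infty$ for all $n$. Set
\[
p:=\mathbb P(\tilde A),\qquad\delta:=\frac p{4\gamma^2},\qquad\kappa:=\Big(\frac p2\Big)^{\gamma^2},\qquad L:=\frac{\log(1/\delta)}\kappa .
\]
Fix $N\in\mathbb N$, and apply the marking of Section~\ref{sec:marking} to $(\tilde Z_n)$ with $s=1/(2\gamma C_N)$. On $\tilde A$ we have $1/(2\gamma^2)\le s\tilde Z_N\le1/2$, and hence $(1-s)^{\tilde Z_N}\ge1/2$. Given the process, $R$ is binomial with parameters $\tilde Z_N$ and $s$. Therefore
\begin{equation}\label{eq:marks}
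\mathbb P(\tilde A\cap\{R=0\})\ge p/2\qquad\text{and}\qquad u_0\ge\Prob{R=1}\ge\delta.
\end{equation}

We first bound the sum of the quantities
\[
\eps_n:=\frac1{u_n}\E{\binom{B_n}2}=\frac{u_{n+1}^2}{u_n}\E{\binom{Y_n}2}\qquad(n<N).
\]
On $\tilde A\cap\{R=0\}$, generation $n\le N$ has at least $C_n/\gamma$ members, none of which is good. Conditioning on $\tilde Z_n$, we get $p/2\le(1-u_n)^{C_n/\gamma}$, that is, $(1-u_n)^{\gamma C_n}\ge\kappa$. As $Y_n\le\gamma C_{n+1}$, it follows that for $n<N$
\[
\Prob{B_n=2}=\E{\binom{Y_n}2u_{n+1}^2(1-u_{n+1})^{Y_n-2}}\ge\kappa\,u_n\eps_n .
\]
Hence $\Prob{B_n=1}\le u_n-\Prob{B_n=2}\le u_ne^{-\kappa\eps_n}$. Lemma~\ref{lem:one} and~\eqref{eq:marks} now give $\delta\le\exp(-\kappa\sum_{n<N}\eps_n)$, that is,
\begin{equation}\label{eq:eps}
\sum_{n<N}\eps_n\le L.
\end{equation}

Next, take expectations in the Bonferroni inequalities $\mathbf 1_{B_n\ge1}\le B_n\le\mathbf 1_{B_n\ge1}+\binom{B_n}2$. This gives $u_n\le u_{n+1}\E{Y_n}\le u_n(1+\eps_n)$, or equivalently
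\[
1\le\frac{u_{n+1}\tilde M_{n+1}}{u_n\tilde M_n}\le1+\eps_n .
\]
Thus $u_n\tilde M_n$ is non-decreasing in $n$ and starts from $u_0\in[\delta,1]$. By~\eqref{eq:eps},
\begin{equation}\label{eq:uM}
\delta\le u_n\tilde M_n\le e^L\qquad(0\le n\le N).
\end{equation}

Taking $n=N$ in~\eqref{eq:uM} yields $2\gamma\delta\le\tilde M_N/C_N\le2\gamma e^L$. Moreover, since $\mathbb E[\widehat Y_n-1]=2\,\mathbb E\big[\binom{Y_n}2\big]/\E{Y_n}$,
\[
\sum_{n<N}\frac{\mathbb E[\widehat Y_n-1]}{\tilde M_{n+1}}
=\sum_{n<N}2\eps_n\,\frac{u_n\tilde M_n}{(u_{n+1}\tilde M_{n+1})^2}
\le\sum_{n<N}\frac{2\eps_n}{u_{n+1}\tilde M_{n+1}}
\le\frac{2L}\delta .
\]
The constants $\delta$ and $L$ do not depend on $N$, so these two bounds are~\eqref{eq:b} and~\eqref{eq:c}.
\end{proof}

\end{document}
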